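\documentstyle[pre,aps]{revtex}

\begin{document}

\draft
\title{CUSP ANOMALIES CAUSED BY STRUCTURAL FLUCTUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

A crystal is considered whose mesoscopic regions fluctuate between two
structures and deform the surrounding lattice, the effective interaction
between like regions being attractive. The averaging over structure
configurations is treated without any decoupling. The phonon spectrum, the
range of the interaction and the recoil momentum are arbitrary. We prove that,
at a first-order transition whose latent heat exceeds an explicit threshold,
the structural part of the M\"ossbauer factor falls monotonically to a cusp at
the transition temperature and rises monotonically above it. The threshold is
asymptotically sharp. The structure probabilities need not be close to one
half. Bounds for the depth and width of the sagging are obtained. The same
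method gives a cusp-shaped minimum of the sound velocity and a cusp-shaped
maximum of the compressibility, with explicit bounds for their slopes.

\end{abstract}

\section{Introduction}

Many crystals contain, near a structural transition, short-lived germs of the
competing structure. These are the heterophase fluctuations of Frenkel [1],
known also as pretransitional clusters [2]. In the same temperature region one
often finds a narrow dip of the M\"ossbauer factor. It was observed in
$BaTiO_3$ and $PbTiO_3$ [3], and afterwards in many other substances, and is
usually called the cusp-shaped anomaly.

A germ contains a large number of particles, $N_f\gg1$, while remaining much
smaller than the sample. We shall deal with thermal fluctuations, which
appear and decay many times during the observation. In this case it is the
amplitude of the recoilless process, and not its intensity, that has to be
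averaged over structure configurations.

For continuous transitions the anomaly of the Debye--Waller factor was
analysed by Meissner and Binder [4]. The weakening of coherent scattering by
the displacement fields of inclusions is the subject of the theory of
Krivoglaz [5]. The connection of the anomaly with mesoscopic fluctuations was
developed by Yukalov [6,7]. In Ref.[7] the kinetic and potential energies of
each structure are renormalized by the factors $w_\nu$ and $w_\nu^2$, where
$w_\nu$ is the structure probability. The Debye approximation, together with
the value $w_\nu\approx1/2$ at the transition temperature $T_s$, then gives a
sagging of the M\"ossbauer factor, a decrease of the sound velocity by 29\%,
and a doubling of the compressibility. Later a cusp was obtained numerically
for a heterophase ferroelectric, after a decoupling of correlations [8]. The
present state of this theory is described in the reviews [9,10].

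These results rest on replacing the nonuniform system by effective uniform
ones. The determination of $w_\nu$ is also delicate. At high temperature the
free energy (43) of Ref.[7] depends on $w=w_1$ as
$U_1w^2+U_2(1-w)^2+\frac92T\ln[w(1-w)]$. Under the condition $U_1+U_2<0$
adopted there for the static energies, this function is concave, so that its
stationary point $w\approx1/2$ is a maximum. As far as we know, it has not
been shown that the actual average over interacting structural fluctuations,
regarded as a function of temperature, has a cusp-shaped minimum at $T_s$.

In the present paper we prove this for a class of crystals in which the two
structures have common long-wave force constants and like regions attract each
other. The difficulty is that heating acts in two ways. It changes the
free-energy difference of the structures, and it weakens the correlations
between the germs. Above $T_s$ these effects compete. Moreover, the amplitude
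is an average of an oscillating function, to which the usual correlation
inequalities do not apply. Our main step is inequality (\ref{cone}), which
bounds the second effect by the first one for any recoil momentum.

In Sec.II the vibrations are eliminated exactly. The structure probabilities
and the condition on the latent heat are discussed in Sec.III. The necessary
inequalities are derived in Sec.IV. Sec.V contains the main result, Eqs.
(\ref{main})--(\ref{depth}), and shows that the threshold is asymptotically
sharp. The sound velocity and compressibility are considered in Sec.VI, and
Sec.VII concludes. We set $\hbar=k_B=1$.

\section{Renormalized Hamiltonian}

Divide a periodic sample into $N$ equivalent cells $x$, each containing $N_f$
particles. Let $\xi_x=1$ if the cell has the structure $\nu=1$, and $\xi_x=0$
if it has the structure $\nu=2$. Put $\sigma_x=2\xi_x-1$. The displacements of
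the centres of the cells form a $3N$-dimensional vector $u$. For a given
structure configuration the Hamiltonian is
\begin{equation}
H(\sigma)=\sum_xH_x(\sigma_x)+\sum_x\frac{p_x^2}{2M}+\frac12\,u\cdot Du
-\sum_x\sigma_x\,Y_x\cdot u-\sum_{x<y}J^0_{xy}\sigma_x\sigma_y .
\label{ham}
\end{equation}
Here $H_x(\pm1)$ describe the quantum motion inside a cell in the two
structures, whose spectra are different. The dynamical matrix $D$ is any
periodic matrix that is positive after rigid translations are excluded. The
vector $Y_x$, with zero resultant, is the set of Kanzaki forces [11] expressing
the misfit of the structures. The last term is the interface energy.

The shift
$$ u=u'+\sum_x\sigma_xd_x ,\qquad d_x\equiv D^{-1}Y_x , $$
removes the term linear in $u$, and the Hamiltonian of the phonons $u'$ does
not contain $\sigma$. Taking the trace over all vibrations, we find that the
probability of a configuration is $p(\sigma)\propto e^{-\bar H/T}$, with the
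renormalized Hamiltonian
\begin{equation}
\bar H=-\sum_{x<y}J_{xy}\sigma_x\sigma_y-Th\sum_x\sigma_x ,\qquad
J_{xy}\equiv J^0_{xy}+Y_x\cdot D^{-1}Y_y .
\label{ren}
\end{equation}
If $F_\nu(T)$ and $E_\nu(T)$ are the free and internal energies of the motion
inside a cell, then
\begin{equation}
h=\frac{F_2-F_1}{2T},\qquad \frac{dh}{dT}=-\frac{\Lambda}{2T^2},\qquad
\Lambda(T)\equiv E_2-E_1 .
\label{field}
\end{equation}
Our assumption on the interaction is
\begin{equation}
J_{xy}\geq0,\qquad \sum_{y(\neq x)}J_{xy}\leq J ,
\label{attr}
\end{equation}
with $J$ independent of $N$.

An example is given by structures of different density in an elastically
isotropic crystal. Take a cubic lattice of cells of unit volume at constant
pressure, and let the elastic terms be
\begin{equation}
\frac G2\sum_{x,\alpha,\beta}(\nabla_\beta u_x^\alpha)^2
+\frac12\left(B+\frac G3\right)\sum_x({\rm div}\,u_x)^2+\frac N2B\varepsilon^2
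-\gamma\sum_x\sigma_x(\varepsilon+{\rm div}\,u_x).
\label{iso}
\end{equation}
The derivatives are forward differences, $\varepsilon$ is the uniform
dilatation, and $B$ and $G$ are the bulk and shear moduli. Only the
longitudinal waves, whose modulus is $B_l=B+4G/3$, and the uniform dilatation
are coupled to $\sigma$. With $\bar\sigma=N^{-1}\sum_x\sigma_x$, the minimum of
(\ref{iso}) is at ${\rm div}\,u_x=\gamma(\sigma_x-\bar\sigma)/B_l$ and
$\varepsilon=\gamma\bar\sigma/B$. This gives the known [12] interaction
$$ J_{xy}=J^0_{xy}+\frac{\gamma^2}{N}\left(\frac1B-\frac1{B_l}\right). $$
Thus (\ref{attr}) holds for any misfit $\gamma$, provided the $J^0_{xy}$ are
nonnegative and summable.

\section{Structure Probabilities}

The probabilities of the structures are
$w_{1,2}=(1\pm\langle\sigma_x\rangle)/2$. Denote $\eta\equiv|w_1-w_2|$. We
shall repeatedly use the Griffiths inequalities [13]: for nonnegative couplings
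and fields, $\langle\sigma_x\rangle$ and $\langle\sigma_x\sigma_y\rangle$ are
nonnegative and nondecreasing in every coupling and field. In particular,
$$ C_{xy}\equiv\langle\sigma_x\sigma_y\rangle-
\langle\sigma_x\rangle\langle\sigma_y\rangle\geq0 . $$

Let $F_1=F_2$ at $T=T_s$, and consider an interval $I=[T_-,T_+]$ containing
$T_s$ in its interior. Regarding for a moment $T$ and $h$ in (\ref{ren}) as
independent, suppose that there is a number $m$ such that
\begin{equation}
0<m<\lim_{h\to+0}\;\liminf_{N\to\infty}\;\langle\sigma_x\rangle_{T_+,h}.
\label{order}
\end{equation}
Then, for any $h_0>0$ and all sufficiently large $N$, the Griffiths
inequalities give
\begin{equation}
\eta\geq m\qquad(T\leq T_+,\;|h|\geq h_0).
\label{eta}
\end{equation}
Hence the transition is of first order, and $w_1$ jumps over the value $1/2$
by not less than $m$. The latent heat per cell is $\Lambda$ times this jump.
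Our last assumption is
\begin{equation}
\Lambda(T)>\frac{2J}{m^3}\qquad(T\in I),
\label{heat}
\end{equation}
so that
$$ \Gamma\equiv\min_{T\in I}\frac1{T^2}
\left(\frac\Lambda2-\frac J{m^3}\right)>0 . $$

These conditions are natural for mesoscopic cells, since $\Lambda$ is
proportional to $N_f$. For instance, for the nearest-neighbour coupling $J_1$
on the cubic lattice, the infrared bound [14] shows that the square of the
right-hand side of (\ref{order}) is at least $1-0.253\,T_+/J_1$. If
$T_+=3J_1$, we may take $m=0.49$, and (\ref{heat}) holds for $\Lambda>35T_+$.
For $N_f=10^3$ and a narrow interval $I$ this requires an entropy difference
of only about $0.04$ per particle.

\section{Correlation Inequalities}

In this section the cells form any finite set, and
$$ p(\sigma)\propto\exp\Big(\sum_{x<y}K_{xy}\sigma_x\sigma_y+
\sum_xh_x\sigma_x\Big),\qquad K_{xy}\geq0,\quad K_{xx}=0 . $$
For arbitrary real numbers $a_x$ define
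$$ X=\sum_xa_x\sigma_x,\qquad \Phi(h)=\langle e^{iX}\rangle_h . $$

We first need an auxiliary comparison of the Lee--Yang type [15],
\begin{equation}
|\Phi(g)|\leq|\Phi(h)|\qquad\mbox{if }|g_x|\leq h_x\mbox{ for all }x .
\label{comp}
\end{equation}
It serves only as a tool, and we include a proof to keep the paper
self-contained. The double induction below, and the idea of treating a field as
a mixture of zero and infinite fields, are taken from Ding, Song and Sun [16],
who used them for real averages.

We use induction in the number of cells and, for a given number of cells, in
the number of nonzero $h_x$. If all $h_x=0$, there is nothing to prove. Let
$h_y>0$. Denote by $\alpha_\pm$ and $\beta_\pm$ the averages of
$\exp(i\sum_{x\neq y}a_x\sigma_x)$ under the condition $\sigma_y=\pm1$, in the
fields $g$ and $h$, respectively. This condition removes the cell $y$ and adds
$\pm K_{xy}$ to the other fields. The first induction hypothesis gives
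$$ |\alpha_+|,\;|\alpha_-|,\;|\beta_-|\leq|\beta_+| . $$
We may assume $\beta_+\neq0$, since otherwise both sides of (\ref{comp})
vanish. Let $\rho$ and $r$ be the ratios $p(\sigma_y=-1)/p(\sigma_y=1)$ for
the fields $g$ and $h$ with their $y$ components replaced by zero. By the
Griffiths inequality, $r\leq1$. Consider
$$ Q(z)=\frac{1+r}{1+\rho}\;\frac{\alpha_++\rho\alpha_-z}{\beta_+(1+Rz)},
\qquad R\equiv\frac{r\beta_-}{\beta_+},\qquad |R|\leq r . $$
The second induction hypothesis, being valid for every $a_y$, says that
$|Q|\leq1$ on the unit circle. There is no pole inside the circle, and a pole
on it would be removable. Thus $|Q|\leq1$ in the whole disc. Also,
$|Q(0)|\leq(1+r)/(1+\rho)$. Now put
$$ t=e^{-2h_y},\qquad z=te^{-2ia_y},\qquad \theta=\frac{t(1+r)}{1+rt},\qquad
z'=\frac z{\theta-(1-\theta)Rz}. $$
Here $0<\theta<1$, and $|z'|\leq1$ because $\theta-(1-\theta)rt=t$. The
function $Q$ is affine in $z/(1+Rz)$, and $z/(1+Rz)=\theta z'/(1+Rz')$.
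Therefore $Q(z)=(1-\theta)Q(0)+\theta Q(z')$, and
$$ |Q(z)|\leq(1-\theta)\frac{1+r}{1+\rho}+\theta=
\frac{(1+r)(1+\rho t)}{(1+\rho)(1+rt)} . $$
This is (\ref{comp}) for $g_y=h_y$. The case $g_y=-h_y$ follows from
$\Phi(-g)=\Phi(g)^*$. For intermediate $g_y$ the value $\Phi(g)$ is a convex
combination of its values at $g_y=\pm h_y$. This proves (\ref{comp}).

From now on let $h_x\geq0$ and $m_x\equiv\langle\sigma_x\rangle\geq m>0$ for
all $x$. We call a cell pinned if the condition $\sigma_x=1$ is imposed.
Pinning does not decrease the $m_x$ of the remaining cells. By (\ref{comp}),
among all conditions on a given set of cells, pinning gives the largest modulus
of the conditional average of $e^{iX}$. For one cell, the triangle inequality
then yields $|\Phi|\geq m_x|\Phi_x|$, where the index shows the pinned cell.
Iterating, we get for a set $\Omega$ of $n$ cells
\begin{equation}
|\Phi|\geq m^n|\Phi_\Omega| .
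\label{pin}
\end{equation}
Taking all cells for $\Omega$, we see that $\Phi\neq0$. So we can introduce
$$ \Psi\equiv\ln|\Phi|,\qquad P(\sigma)\equiv p(\sigma)\frac{e^{iX}}\Phi . $$
The complex weights $P$ sum to unity. For any configuration $\sigma_\Omega$ of
the set $\Omega$ their marginals satisfy
\begin{equation}
\frac{|P(\sigma_\Omega)|}{p(\sigma_\Omega)}\leq
\frac{|P(+_\Omega)|}{p(+_\Omega)}\leq m^{-n},
\label{marg}
\end{equation}
where $+_\Omega$ is the pinned configuration. Write
$\partial_x=\partial/\partial h_x$, $\partial_{xy}=\partial/\partial K_{xy}$
and ${\cal D}=\sum_x\partial_x$. Direct differentiation gives
$$ \partial_x\Psi={\rm Re}\sum_\sigma(P-p)\sigma_x ,\qquad
\partial_{xy}\Psi={\rm Re}\sum_\sigma(P-p)\sigma_x\sigma_y . $$

Define $\delta_x\equiv P(\sigma_x=1)-p(\sigma_x=1)$. Squaring the first
inequality (\ref{marg}) for one cell, we find
\begin{equation}
\partial_x\Psi=2\,{\rm Re}\,\delta_x\geq\frac{4m_x}{1-m_x^2}|\delta_x|^2\geq0 .
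\label{one}
\end{equation}

Pass to the dependence on the couplings. For two cells $x,y$ put
$\delta=\delta_x+\delta_y$ and $\Delta=P_{++}-p_{++}$. Then
$$ P_{+-}=p_{+-}+\delta_x-\Delta,\qquad P_{-+}=p_{-+}+\delta_y-\Delta,\qquad
P_{--}=p_{--}+\Delta-\delta , $$
so that
\begin{equation}
\partial_{xy}\Psi={\rm Re}(4\Delta-2\delta),\qquad
\partial_x\Psi+\partial_y\Psi=2\,{\rm Re}\,\delta,\qquad
|\delta|^2\leq\frac{1-m^2}m{\rm Re}\,\delta ,
\label{two}
\end{equation}
the last relation following from (\ref{one}). Notice also that
$$ p_{++}-p_{--}=\frac{m_x+m_y}2\geq m,\qquad
p_{++}-p_{+-}=\frac{m_y+\langle\sigma_x\sigma_y\rangle}2\geq\frac m2 . $$
If $0<p'<p_{++}$ and $|1+\zeta/p'|\leq|1+\Delta/p_{++}|$, then squaring and
using the Cauchy inequality we have, for either sign,
\begin{equation}
2\,{\rm Re}\left(\frac\zeta{p'}-\frac\Delta{p_{++}}\right)\leq
\frac{|\Delta|^2}{p_{++}^2}-\frac{|\zeta|^2}{p'^2}\leq
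\frac{|\Delta\pm\zeta|^2}{p_{++}^2-p'^2}.
\label{cau}
\end{equation}
According to (\ref{marg}), we may take here $p'=p_{--}$ and
$\zeta=\Delta-\delta$. With the lower sign this gives
$$ {\rm Re}\,\Delta\leq\frac{p_{++}\,{\rm Re}\,\delta}{p_{++}-p_{--}}+
\frac{p_{++}p_{--}|\delta|^2}{2(p_{++}-p_{--})^2(p_{++}+p_{--})} . $$
Since $p_{++}p_{--}/(p_{++}+p_{--})\leq1/4$, we obtain from (\ref{two})
\begin{equation}
\partial_{xy}\Psi\leq\frac{2\,{\rm Re}\,\delta}m+\frac{|\delta|^2}{2m^2}
\leq\frac{1+3m^2}{4m^3}\;2\,{\rm Re}\,\delta .
\label{up}
\end{equation}
Next take $p'=p_{+-}$, $\zeta=\delta_x-\Delta$ and the upper sign. Then
\begin{equation}
{\rm Re}\,\Delta\geq\frac{p_{++}\,{\rm Re}\,\delta_x}{p_{++}+p_{+-}}-
\frac{p_{++}p_{+-}|\delta_x|^2}{2(p_{++}+p_{+-})^2(p_{++}-p_{+-})}
\geq\frac12{\rm Re}\,\delta_x-\frac{|\delta_x|^2}{4m}.
\label{low}
\end{equation}
Adding the same inequality with $x$ and $y$ interchanged, and using
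(\ref{one}), we get
$$ \partial_{xy}\Psi\geq-\frac{1+3m^2}{8m^2}\;2\,{\rm Re}\,\delta . $$
Together with (\ref{up}), this yields the basic inequality
\begin{equation}
|\partial_{xy}\Psi|\leq\frac1{m^3}\left(\partial_x\Psi+\partial_y\Psi\right).
\label{cone}
\end{equation}
For the magnetization, a bound of the coupling derivative by the field
derivative follows from the GHS inequality [17] and was exploited in Ref.[18].
Inequality (\ref{cone}) plays the same role for the oscillating average $\Phi$.

To get a cusp, rather than a smooth minimum, we must know that ${\cal D}\Psi$
stays away from zero uniformly in the size of the system. Suppose that
$$ h_x+\sum_yK_{xy}\leq\bar h\quad\mbox{for all }x,\qquad
|\sin a_x|\geq s>0\quad\mbox{for some }x . $$
We claim that
\begin{equation}
{\cal D}\Psi\geq\lambda>0 ,
\label{strict}
\end{equation}
where $\lambda$ depends only on $m$, $\bar h$ and $s$.

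If this were false, there would be a sequence of such systems with
${\cal D}\Psi\to0$, and hence, by (\ref{one}), with $\max_x|\delta_x|\to0$. Let
us show that, for each fixed $n$, the same remains true after pinning $n$
cells, uniformly in their choice. Pinning preserves the bounds $m$ and
$\bar h$, so by induction it is enough to pin one cell. Choose any pair $x,y$
in each system. The probabilities $p_{\pm\pm}$ are at least
$(1+e^{2\bar h})^{-2}$, and $\Delta$ is bounded owing to (\ref{marg}). At any
limit point of these quantities, (\ref{low}) gives ${\rm Re}\,\Delta\geq0$,
while (\ref{marg}) gives $|1+\Delta/p_{--}|\leq|1+\Delta/p_{++}|$. As
$p_{++}-p_{--}\geq m$, the latter means that
$$ 2\,{\rm Re}\,\Delta+
\left(\frac1{p_{--}}+\frac1{p_{++}}\right)|\Delta|^2\leq0 . $$
Thus $\Delta\to0$. The value of $\delta_x$ after pinning $y$ is
$$ \frac{p_{++}+\Delta}{p_{++}+p_{-+}+\delta_y}-\frac{p_{++}}{p_{++}+p_{-+}}, $$
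and it tends to zero, as required. Writing the marginals as products of
conditional weights, we conclude that
\begin{equation}
P(+_\Omega)-p(+_\Omega)\to0
\label{conv}
\end{equation}
uniformly over the sets $\Omega$ of any fixed size.

Now take the cell with $|\sin a_x|\geq s$ and put
$\ell_x=h_x+\sum_yK_{xy}\sigma_y$. Reversing $\sigma_x$ gives the identities
$$ P(\sigma_x=-1)=e^{-2ia_x}\sum_\sigma P\,\xi_xe^{-2\ell_x},\qquad
p(\sigma_x=-1)=\sum_\sigma p\,\xi_xe^{-2\ell_x}. $$
Expand the exponential in powers of $\sum_yK_{xy}\xi_y$. By (\ref{marg}), the
$n$-th term of either sum is bounded by $e^{2\bar h}(4\bar h)^nm^{-n-1}/n!$.
By (\ref{conv}), the difference of the $n$-th terms tends to zero. So the
difference of the two sums tends to zero. The difference of the left-hand
sides, equal to $-\delta_x$, also does. It follows that
$(e^{-2ia_x}-1)p(\sigma_x=-1)\to0$. But the modulus of this quantity is at
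least $2s/(1+e^{2\bar h})$. The contradiction proves (\ref{strict}).

Finally, put $a_x=tb_x$ and let $t\to0$. Then
$$ \Psi=-\frac{t^2}2V+O(t^4),\qquad 2\delta_x=it(Cb)_x+O(t^2),\qquad
V\equiv\sum_{x,y}b_xC_{xy}b_y . $$
In the second order, (\ref{one}) and (\ref{cone}) become
\begin{equation}
-\partial_xV\geq\frac{2m_x}{1-m_x^2}(Cb)_x^2 ,\qquad
|\partial_{xy}V|\leq-\frac1{m^3}(\partial_xV+\partial_yV).
\label{var}
\end{equation}
For equivalent cells in a uniform field $h>0$, with $\sum_xb_x^2=1$, we have
$m_x=\eta$ and $\sum_x(Cb)_x^2\geq V^2$. Hence
\begin{equation}
-{\cal D}V\geq\frac{2\eta}{1-\eta^2}V^2,\qquad V\leq\frac1{\sinh^2h}.
\label{ric}
\end{equation}
The second inequality is obtained by integrating the first one over the field,
using $\eta\geq\tanh h$.

\section{M\"ossbauer Factor}

Let the resonant nucleus belong to the cell $x=0$. Its site inside the cell may
be shifted by $\sigma_0\vec l$. Its vibrations about this site give an amplitude
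$\varphi_\nu(T)$, which we take to be positive, as it is for harmonic
vibrations with any spectrum. The phonons $u'$ give a factor $e^{-W}$
independent of $\sigma$. If $\vec q$ is the momentum of the gamma quantum and
$\vec d_x(0)$ is the component of $d_x$ at the cell $0$, the squared modulus of
the average amplitude is
\begin{equation}
f_M=e^{-2W}\left|\left\langle[\xi_0\varphi_1+(1-\xi_0)\varphi_2]e^{iX}
\right\rangle\right|^2,\qquad
a_x=\vec q\cdot\vec d_x(0)+\delta_{x0}\,\vec q\cdot\vec l .
\label{fm}
\end{equation}
For $X=0$ this has the form of Eq.(61) of Ref.[7]. The factors of the pure
structures are $f_\nu=e^{-2W}\varphi_\nu^2$. Define the structural factor
$$ S(T)\equiv|\langle e^{iX}\rangle|^2=e^{2\Psi}. $$
When $\varphi_1=\varphi_2$, which is the counterpart of equal Debye
temperatures in Ref.[7], we have exactly $f_M=f_1S$. The relative sagging is
then $\delta f_M=S-1$. We assume that the fluctuations are visible to the
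nucleus, that is, $|\sin a_x|\geq s$ for at least one cell, with $s>0$
independent of $N$.

The factor $S$ is even in $h$. So we can apply Sec.IV with $h_x=|h|$ and
$K_{xy}=J_{xy}/T$, the condition $m_x\geq m$ being ensured by (\ref{eta}).
From (\ref{attr}) and (\ref{cone}),
\begin{equation}
\Big|\sum_{x<y}J_{xy}\partial_{xy}\Psi\Big|\leq\frac J{m^3}{\cal D}\Psi .
\label{sum}
\end{equation}
When the temperature moves away from $T_s$ in either direction, $|h|$ grows at
the rate $\Lambda/2T^2$. Therefore
\begin{equation}
\frac{d\Psi}{d|T-T_s|}\geq\frac1{T^2}
\left(\frac\Lambda2-\frac J{m^3}\right){\cal D}\Psi\geq\lambda\Gamma ,
\label{slope}
\end{equation}
where $\lambda$ is the constant in (\ref{strict}) for
$\bar h=\max_I(|h|+J/T)$. This holds for all large $N$ on any closed part of
$I$ not containing $T_s$, and the constants do not depend on $N$.

The thermodynamic limit is understood below along any sequence of samples for
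which the quantities considered converge. Such sequences exist by Helly's
theorem on bounded monotone functions. Integrating (\ref{slope}), we come to
the main result. Under conditions (\ref{attr}), (\ref{order}) and (\ref{heat}),
if $T$ and $T'$ lie in $I$ on the same side of $T_s$, and $T'$ is farther from
$T_s$, then
\begin{equation}
S(T')\geq S(T)\exp\left(2\lambda\Gamma|T'-T|\right).
\label{main}
\end{equation}

The two branches meet at $T_s$, although the structure probabilities jump
there. Indeed, by (\ref{sum}), $\Psi$ does not decrease along any straight
segment in the plane $(1/T,|h|)$, with $T\in I$ and $h\neq0$, on which the
increment of $|h|$ exceeds $J/m^3$ times the modulus of the increment of $1/T$.
For a fixed $T'\neq T_s$, Eqs. (\ref{field}) and (\ref{heat}) give
$$ |h(T')|>\frac J{m^3}\left|\frac1{T'}-\frac1{T_s}\right| . $$
Thus every $T$ sufficiently close to $T_s$, on either side, is joined to $T'$
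by such a segment, and $S(T)\leq S(T')$. Letting first $T$ and then $T'$ tend
to $T_s$ from opposite sides, and interchanging the sides, we obtain
\begin{equation}
S(T_s-0)=S(T_s+0)\equiv S(T_s).
\label{cont}
\end{equation}

To estimate the depth, average first over the cell with $|\sin a_x|\geq s$,
keeping the others fixed. The squared modulus of this conditional average is
$1-\sin^2a_x/\cosh^2\ell_x$, where $|\ell_x|\leq|h|+J/T$. On the other hand,
$S=\langle\cos(X-X')\rangle$, with $X'$ an independent copy of $X$. So $1-S$
does not exceed the variance of $X$, to which (\ref{ric}) applies. In this way,
\begin{equation}
1-S(T_s)\geq\frac{s^2}{\cosh^2(J/T_s)},\qquad
1-S(T)\leq\frac{\sum_xa_x^2}{\sinh^2h(T)} .
\label{depth}
\end{equation}
In the example (\ref{iso}) the $a_x$ decrease as $|x|^{-2}$, and the sum of
their squares is finite. Since $h\simeq\Lambda(T_s-T)/2T_s^2$, the sagging is
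confined to a temperature interval of order $T_s^2/\Lambda\propto1/N_f$.

Thus the sagging is directed downward, its minimum is exactly at $T_s$, and
there are no other minima in $I$ wherever $S>0$. By (\ref{main}), the slopes of
$\ln S$ on the two sides have opposite signs and are at least $2\lambda\Gamma$
in modulus. Hence the minimum is a cusp, unless the line disappears altogether,
$S(T_s)=0$. The latter is excluded if the variance of $X$ stays below a number
smaller than unity. It is also excluded if only $n$ of the $a_x$ are nonzero,
since then $S\geq m^{2n}$ by (\ref{pin}).

For $\varphi_1=\varphi_2$, the total factor $f_M=f_1S$ has the same cusp-shaped
minimum as soon as $2\lambda\Gamma>\max_I|d\ln f_1/dT|$. If $I$ is chosen so
narrow that $|h|\leq1$, the constant $\lambda$ does not depend on $\Lambda$.
Therefore, for a given background slope, this condition holds for a
sufficiently large latent heat per cell.

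A restriction of the type (\ref{heat}) is necessary. Take $J_{xy}=J/N$, and let
only $a_0$ be nonzero. In the thermodynamic limit,
$$ S=1-(1-\eta^2)\sin^2a_0,\qquad \eta=\tanh\left(\frac{J\eta}T+|h|\right). $$
Above $T_s$ the derivative $d\eta/dT$ has the sign of $\Lambda-2J\eta$. If
$\Lambda<2J\eta$, the factor $S$ continues to fall after the transition and has
no minimum there. When $J/T_s\to\infty$, both $\eta$ and the admissible $m$
tend to unity. Consequently, the coefficient 2 in (\ref{heat}) cannot be
replaced by a smaller one.

Turn to the case $\varphi_1\neq\varphi_2$. Let $\nu$ be the structure
prevailing at the given temperature, $\nu'$ the other one, and
$\kappa=\varphi_{\nu'}/\varphi_\nu-1$. Equations (\ref{fm}) and (\ref{marg})
give
\begin{equation}
f_M=f_\nu S\,|1+\kappa P'|^2,\qquad |P'|\leq\frac{1-m}{2m},
\end{equation}
where $P'$ is the complex weight of the structure $\nu'$ in the cell $0$. All
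the statements about $S$ remain true. By (\ref{depth}), the limit of $f_M$ at
$T_s$ lies strictly below $f_\nu$ whenever
$$ |\kappa|\frac{1-m}m<\frac{s^2}{\cosh^2(J/T_s)} . $$
If this holds on the side of the softer structure, the M\"ossbauer factor
drops below the factors of both pure structures.

\section{Sound Velocity}

Apply a weak static load, adding $-Y\cdot u$ to (\ref{ham}). It shifts $u$ by
$D^{-1}Y$ and adds $b_x/T$, with $b_x=Y\cdot d_x$, to the field acting on
$\sigma_x$. The linear response is
\begin{equation}
Y\cdot\delta\langle u\rangle=Y\cdot D^{-1}Y+\frac VT .
\label{resp}
\end{equation}
The second term is the softening due to structural fluctuations.

Using (\ref{var}) instead of (\ref{cone}), we get in the same way as before
\begin{equation}
\frac{dV}{d|T-T_s|}\leq\Gamma\,{\cal D}V\leq0 .
\label{dv}
\end{equation}
The argument leading to (\ref{cont}) applies as well. So, for every load,
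whatever its wave vector and polarization, $V$ increases up to $T_s$ and
decreases above it.

If all $b_x\geq0$ and $\sum_xb_x^2=1$, then $C_{xy}\geq0$ implies
$V\geq1-\eta^2$. Then (\ref{ric}) gives $-{\cal D}V\geq2mV$, and (\ref{dv})
yields
\begin{equation}
V(T')\leq V(T)\exp\left(-2m\Gamma|T'-T|\right),
\label{vexp}
\end{equation}
with $T$ and $T'$ placed as in (\ref{main}). We need two such quantities. The
first one is
$$ \chi_0=\lim_{N\to\infty}\sum_yC_{0y}, $$
which corresponds to $b_x=N^{-1/2}$. The second one is
$$ \chi=\sum_y\lim_{N\to\infty}C_{0y}, $$
the long-wave limit of the Fourier transform $C(k)$ in the infinite crystal.
It is obtained by taking $b_x$ constant in a cube and zero outside, and by
enlarging the cube after the limit $N\to\infty$. Both are finite for
$T\neq T_s$ by (\ref{ric}). Both satisfy (\ref{vexp}) and have equal limits on
the two sides of $T_s$. They are not smaller than
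$1-\eta^2\geq\cosh^{-2}(|h|+J/T)$.

For the crystal (\ref{iso}), formula (\ref{resp}) gives the longitudinal
compliance $1/B_l+\gamma^2C(k)/B_l^2T$ and the similar expression for the
uniform dilatation. Let $v$ be the isothermal velocity of longitudinal sound
whose period is long compared with the lifetime of the fluctuations, and let
$c$ be its value in a pure structure. For $v$ and for the isothermal
compressibility $\kappa_T$ we find
\begin{equation}
\frac{c^2}{v^2}-1=\frac{\gamma^2\chi}{B_lT},\qquad
B\kappa_T-1=\frac{\gamma^2\chi_0}{BT}.
\label{sound}
\end{equation}
Denote either of these two quantities by $A(T)$. From (\ref{vexp}),
\begin{equation}
A(T')\leq A(T)\exp\left\{-\left(2m\Gamma-\frac1{T_-}\right)|T'-T|\right\}.
\end{equation}
Suppose that $\gamma\neq0$ and $2m\Gamma T_->1$, which is only slightly
stronger than (\ref{heat}). Then the sound velocity has a strict minimum at
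$T_s$, and the compressibility has a strict maximum there. The extrema are
cusps, unless $A$ diverges at $T_s$. The magnitude of the effect obeys
$$ \frac{c^2}{v^2(T_s)}\geq1+\frac{\gamma^2}{B_lT_s\cosh^2(J/T_s)},\qquad
B\kappa_T(T_s)\geq1+\frac{\gamma^2}{BT_s\cosh^2(J/T_s)} . $$
According to (\ref{sound}), these anomalies are governed by the misfit and are
absent for $\gamma=0$. So in the present model their size is not given by the
fixed numbers that follow from setting $w_\nu=1/2$ in Refs.[7,8].

\section{Conclusion}

The anomalies that were estimated in Ref.[7] at one temperature, with the use
of the Debye approximation, have been derived here on a whole temperature
interval from the exact average over structure configurations. The structural
part of the M\"ossbauer factor is monotonic on each side of the transition, its
two branches meet at $T_s$, and their logarithmic slopes are bounded away from
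zero. No expansion in the recoil momentum or in the concentration of germs is
involved. The sound velocity and the compressibility behave correspondingly.
The condition on the latent heat shows why the mesoscopic size of the germs
matters: it allows the change of the free-energy difference to dominate the
thermal loss of correlations.

The proof is restricted to first-order transitions, to attractive effective
interactions, and to structures with common long-wave force constants. A shear
misfit generally produces interactions of both signs and is not covered. For
unequal local amplitudes $\varphi_\nu$, the monotonicity is established for the
structural factor, while the remaining factor is only bounded. The constant
$\lambda$ is shown to be positive but is not calculated. The damping of sound
at finite frequencies depends on the kinetics of the germs and requires a
separate treatment.

\end{document}
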